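\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\newcommand\Sym{\mathfrak S}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\eps{\varepsilon}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\IC{\mathrm{IC}}
\newcommand\Parts{\mathscr P}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\sgn{sgn}

\title{Splitting the abacus and the complexity of Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

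\begin{document}

\begin{abstract}
We prove that the complexity of the Specht modules of the Hecke algebras of type~$A$ is superadditive when the runners of the abacus are split into two sets. We use this to prove the VIGRE conjecture on the complexity of the Specht modules of the symmetric groups, in odd characteristic~$p$, for all blocks of weight at most $3p/2$ and for a family of partitions of unbounded weight.
\end{abstract}

\maketitle

\section{Introduction}
The complexity of a module for a finite group is the rate of growth of its minimal projective resolution or, equivalently, the dimension of its support variety~\cite{Benson}. For most Specht modules $S^\lambda$ of the symmetric group $\Sym_n$ it is unknown.

Suppose that the ground field has odd characteristic $p$ and that $\lambda$ has $p$-weight~$w$. The defect groups of the block of $S^\lambda$ have $p$-rank $w$, so $S^\lambda$ has complexity at most~$w$. In 2004 the VIGRE algebra group at the University of Georgia conjectured that the complexity is less than $w$ exactly when the diagram of $\lambda$ is a union of $p\times p$ blocks. Hemmer~\cite{Hemmer} proved that the complexity does drop for these partitions. The converse, which requires lower bounds, is open. It holds when $w<p$, where it follows from the dimension of $S^\lambda$. Lim proved it for hooks and for some further families of partitions, and showed that $S^{(p^p)}$ has complexity $p-1$; see \cite{Lim:varieties,Lim:hooks}.

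Our main result is the following.

\begin{MainTheorem}
Let $p$ be an odd prime and let $\lambda$ be a partition of $p$-weight~$w$. Suppose that either
\begin{enumerate}
\item[(i)] $w\le 3p/2$, or
\item[(ii)] at most $(p-2)/3$ components of the $p$-quotient of $\lambda$ have more than one node.
\end{enumerate}
Then $S^\lambda$ has complexity $w$ in characteristic $p$, unless $\lambda=(p^p)$.
\end{MainTheorem}

There is no condition on the $p$-core, and (ii) places no bound on the weight. Part~(i) proves the conjecture for all blocks of weight between $p$ and $3p/2$, whose defect groups are not abelian. We do not prove the conjecture in general.

The main new tool holds for all partitions, and it compares different roots of unity. Let $c_e(\lambda)$ be the complexity of the Specht module of the Hecke algebra at a complex primitive $e$th root of unity. Divide the runners of the $e$-abacus of $\lambda$ into two sets $J$ and $K$, each with at least two elements, and let $\lambda_J$ and $\lambda_K$ be the partitions displayed on the two smaller abacuses. Theorem~\ref{T:split} says that
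$$c_e(\lambda)\ge c_{|J|}(\lambda_J)+c_{|K|}(\lambda_K).$$
To prove this we pass to the Koszul dual of the $q$-Schur algebra, which was determined by Shan, Varagnolo and Vasserot~\cite{SVV} following a conjecture of Chuang and Miyachi, and then deform it using equivariant cohomology. Deformations of this kind go back to Soergel~\cite{Soergel}; see also~\cite{BLPPW}.

The pieces are handled by a numerical test: $c_e(\lambda)\ge w$ if the spin generating function of the standard ribbon tableaux~\cite{LLT} does not vanish at a primitive $e$th root of unity. This is similar in spirit to the use of generic dimensions in~\cite{NPV}. We prove the test first, in \S\ref{S:ribbon}, because it is easier than Theorem~\ref{T:split} and uses the same operators. In Section~\ref{S:full} we apply it using the convexity of order polytopes, an idea which we take from Stanley~\cite{Stanley}, and then prove the Main Theorem.

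\section{Schur algebras and Specht modules}
This section fixes notation and states the results that we quote.

\subsection{Complexity}
If $a=(a_i)_{i\ge0}$ is a sequence of non-negative numbers set
$$c(a)=\liminf_{r\to1^-}\frac{\log\big(1+\sum_i a_ir^i\big)}{|\log(1-r)|}\in[0,\infty].$$
This number does not change if we alter finitely many terms, multiply the series by a positive constant or by a power of $r$, or replace $r$ by $r^h$ in the series, for $h>0$.

If $M$ is a module for a finite dimensional algebra $H$ let $c(M)=c(a)$, where $a_i=\dim\Ext^i_H(M,H/\rad H)$. This is a Morita invariant, and for group algebras it is the usual complexity. If $M$ and $M'$ are non-zero modules for two $\C$-algebras then, by the K\"unneth formula,
\begin{equation}\label{E:Kunneth}
c(M\otimes M')\ge c(M)+c(M').
\end{equation}

\subsection{Partitions and the abacus}
Fix $e\ge2$ and set $\zeta=\exp(2\pi\sqrt{-1}/e)$. The \textbf{abacus} of $\lambda$ has $N$ beads, at the positions $\lambda_i+N-i$, where $N$ is large. Position $ke+j$, for $0\le j<e$, is at \textbf{level}~$k$ on \textbf{runner}~$j$. Each runner displays a partition, which is its \textbf{component} of the $e$-quotient. The \textbf{weight} $w$ of $\lambda$ is the total size of the components. Let $\Parts_w$ be the set of partitions of weight $w$ with a fixed $e$-core $\rho$. We always assume that each runner has more than $w$ beads.

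A \textbf{move} takes a bead from a position $y-e$ to an empty position $y$. It \textbf{passes} the positions strictly between these two, one on each of the other runners. A \textbf{ribbon tableau} $T$ of shape $\lambda$ is a sequence of $w$ moves leading from $\rho$ to $\lambda$. Equivalently, it is a standard tableau of the $e$-quotient. Let $\ell(T)$ be the total number of beads passed and define
$$F_\lambda(q)=\sum_Tq^{\ell(T)/2}.$$
We are only interested in whether $F_\lambda(\zeta)=0$, so we write $\doteq$ for equality up to a positive constant and a power of $q^{1/2}$.

If $J$ is a set of at least two runners let $\lambda_J$ be the partition whose $|J|$-abacus is obtained by deleting all of the other runners. Deleting runners preserves the relative order of the remaining positions.

\subsection{Graded Schur algebras}
Let $A$ be the basic algebra of the block of the $\zeta$-Schur algebra over $\C$ which is labelled by $\Parts_w$; see~\cite{Mathas}. It is quasi-hereditary for the dominance order, with standard modules $\Delta(\lambda)$, simple modules $L(\lambda)$, projective covers $P(\lambda)$ and primitive idempotents $1_\lambda$. Let $\eps$ be the sum of the $1_\mu$ with $\mu$ an $e$-restricted partition, and set $\eta=1-\eps$. Then $H=\eps A\eps$ is the basic algebra of the corresponding block of the Hecke algebra, and $\eps\Delta(\lambda)\ne0$ corresponds to the Specht module. (The choice between Specht modules and their duals does not affect the Main Theorem.) Define
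$$c_e(\lambda)=c(\eps\Delta(\lambda)).$$

\begin{Lemma}\label{L:modp}
If $e=p$ is prime then the complexity of $S^\lambda$ in characteristic $p$ is at least $c_p(\lambda)$.
\end{Lemma}

\begin{proof}
The Hecke algebra over $\Z_p[\zeta]$ with parameter $\zeta$ reduces to $\mathbb F_p\Sym_n$. A minimal projective resolution of its Specht lattice reduces to a minimal projective resolution over $\mathbb F_p\Sym_n$, and it gives a projective resolution of the same dimensions over the field of fractions.
\end{proof}

Let $L=\bigoplus_\mu L(\mu)$ and $B=\Ext^*_A(L,L)$. We also write $1_\mu$, $\eps$ and $\eta$ for the corresponding idempotents of $B$. Set
$$\Delta^!(\lambda)=\Ext_A^*(\Delta(\lambda),L)\quad\text{and}\quad n_{\lambda\mu}(t)=\sum_i\dim\Ext_A^i(\Delta(\lambda),L(\mu))\,t^i.$$
The Kazhdan-Lusztig equivalence~\cite{KL} identifies the $A$-modules with a truncated block of affine parabolic category $\mathcal O$, so the results of \cite{SVV} apply to $A$.

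\begin{Theorem}[\cite{SVV,ADL}]\label{T:Koszul}
The algebra $A$ has a Koszul grading for which each $\Delta(\lambda)$ has a linear projective resolution. The algebra $B$ is quasi-hereditary for the reverse dominance order, with standard modules $\Delta^!(\lambda)$.
\end{Theorem}

Both $A$ and $B$ have anti-involutions which fix the idempotents $1_\mu$.

\subsection{The Fock space}
Let $\mathscr F$ be the $\Q(t)$-vector space with orthonormal basis $\bigcup_w\Parts_w$. Identify the span of $\Parts_w$ with the graded Grothendieck group of $A$, so that $t$ is the grading shift and $[\Delta(\lambda)]=\lambda$. Then $[L(\mu)]=\sum_\lambda n_{\lambda\mu}(-t)\lambda$, and the classes $[P(\mu)]$ form the dual basis. The $n_{\lambda\mu}(t)$ are parabolic Kazhdan-Lusztig polynomials~\cite{SVV,Ko}, so $[L(\mu)]$ is the canonical basis element $G^-_\mu$ of \cite{LT,VV}, with parameter $t^{-1}$.

\begin{Theorem}[\cite{KMS,LT}]\label{T:Fock}
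There are operators $\mathsf B_k$ on $\mathscr F$, for $k\in\Z\setminus\{0\}$, which lower the weight by $k$, have matrix entries in $\Z[t,t^{-1}]$, and have the following properties.
\begin{enumerate}
\item[(a)] The operator $\mathsf B_k$ is adjoint to $\mathsf B_{-k}$, and $[\mathsf B_k,\mathsf B_l]=0$ unless $l=-k$. If $k>0$ then $[\mathsf B_k,\mathsf B_{-k}]=\gamma_k$, where $\gamma_k=k(1-t^{2ek})/(1-t^{2k})$.
\item[(b)] $\mathsf B_{-1}\lambda=\sum(-t)^\ell\nu$, where the sum is over the moves $\lambda\to\nu$ and $\ell$ is the number of beads passed.
\item[(c)] If $\mu$ is $e$-restricted then $[L(\mu+e\nu)]=\mathsf S_\nu[L(\mu)]$, where $\mathsf S_\nu$ is obtained from the Schur function $s_\nu$ by replacing the $k$th power sum with $\mathsf B_{-k}$.
\end{enumerate}
\end{Theorem}

\subsection{The affine Grassmannian}
Let $\Gr$ be the affine Grassmannian of $GL_N(\C)$. Its Iwahori orbits $X_x$ are indexed by $x\in\Z^N$, and we also write $x$ for the torus fixed point in $X_x$. Choose the Iwahori subgroup so that $X_x$ is open in its spherical orbit exactly when $x_1\ge\dots\ge x_N$. Let $\IC_x$ be the intersection cohomology complex of $\overline{X_x}$, with complex coefficients. Then $x_i\ge x_{i+1}$ if and only if $\IC_x$ is equivariant for the copy of $SL_2$ which acts on coordinates $i$ and $i+1$.

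Define $x(\lambda)\in\Z^N$ by listing the levels of the beads on runner $e-1$ in increasing order, then those on runner $e-2$, and so on. This assigns a runner to each coordinate, and neither this assignment nor $d=\sum_ix(\lambda)_i$ depends on $\lambda\in\Parts_w$. Let $W\le\Sym_N$ be the Young subgroup which preserves the runners and set
$$\mathscr X=\{x\in\Z_{\ge0}^N\mid x_1+\dots+x_N=d\}.$$
The orbits indexed by $\mathscr X$ make up the Schubert variety of $(d,0,\dots,0)$. Call $x\in\mathscr X$ \textbf{admissible} if it is strictly increasing on each runner, that is, if $x=x(\lambda)$ for some $\lambda\in\Parts_w$. Let $\mathcal L=\bigoplus_{x\in\mathscr X}\IC_x$ and $E=\Hom^*(\mathcal L,\mathcal L)$, and let $f\in E$ be the projection onto the summands which are not admissible.

\begin{Theorem}[\cite{KL,SVV}]\label{T:geometry}
There is an isomorphism $B\cong E/EfE$ which sends $1_\lambda$ to the projection onto $\IC_{x(\lambda)}$. Moreover,
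$$n_{\lambda\mu}(1)=\sum_{\sigma\in W}\sgn(\sigma)\dim H^*(\IC_{x(\mu)})_{\sigma x(\lambda)}.$$
\end{Theorem}

This is parabolic-singular duality. The algebra $E$ is the Koszul dual of a regular block, and making the block singular corresponds to taking a parabolic quotient of~$E$. The displayed formula is the Kazhdan-Lusztig character formula translated onto the walls.

\section{Splitting the abacus}
In this section we prove two lower bounds for $c_e(\lambda)$, which hold for all $\lambda$ and all $e\ge2$.

\subsection{Ribbon tableaux}\label{S:ribbon}

\begin{Proposition}\label{P:ribbon}
Suppose that $\lambda\in\Parts_w$ and $F_\lambda(\zeta)\ne0$. Then $c_e(\lambda)\ge w$.
\end{Proposition}

\begin{proof}
By Theorem~\ref{T:Fock}(a), $\mathscr F$ is the direct sum of $\mathscr F_0=\bigcap_{k>0}\ker\mathsf B_k$ and $\mathscr F_1=\sum_{k>0}\mathsf B_{-k}\mathscr F$. Moreover, $\mathscr F_0=\mathscr F_1^\perp$ and the projection onto $\mathscr F_0$ is
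$$\pi=\prod_{k>0}\ \sum_{m_k\ge0}\frac{(-1)^{m_k}}{m_k!\,\gamma_k^{m_k}}\mathsf B_{-k}^{m_k}\mathsf B_k^{m_k}.$$
By Theorem~\ref{T:Fock}(c), $\mathscr F_1$ is spanned by the classes of the simple modules killed by $\eps$. Hence $[P(\mu)]\in\mathscr F_0$ whenever $\mu$ is restricted.

Suppose that $\eps P(\mu)\langle j\rangle$, for $\mu$ restricted, occurs $a_{ij}^\mu$ times in the $i$th term of the minimal graded projective resolution of $\eps\Delta(\lambda)$. The algebra $H$ is non-negatively graded and $H_0$ is semisimple, so $a_{ij}^\mu=0$ unless $j\ge i$. The difference between $\lambda$ and $\sum(-1)^ia^\mu_{ij}t^j[P(\mu)]$ is killed by $\eps$. Therefore, over $\Q((t))$,
\begin{equation}\label{E:Euler}
\pi\lambda=\sum_{i,j,\mu}(-1)^ia^\mu_{ij}t^j[P(\mu)].
\end{equation}

Let $\kappa$ be obtained by adding $ew$ nodes to the first row of $\rho$, and consider the coefficient of $\kappa$ in $\pi\lambda$ near $t_0=-\exp(\pi\sqrt{-1}/e)$. Each $\gamma_k$ has at most a simple zero at $t_0$, and $\gamma_1(t_0)=0$. Only the terms with $\sum km_k\le w$ contribute, so each term has a pole of order less than $w$, except for the one with $m_1=w$. By Theorem~\ref{T:Fock}(b), this term contributes
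$$\frac{(-1)^w}{w!\,\gamma_1^w}\sum_T(-t)^{\ell(T)},$$
which has a pole of order $w$ because $F_\lambda(\zeta)\ne0$. Now put $t=rt_0$ in \eqref{E:Euler}. As $r^j\le r^i$, there is a constant $\delta>0$ such that $\sum a_{ij}^\mu r^i\ge\delta(1-r)^{-w}$ for all $r<1$ close to $1$. (This is trivial if the series diverges.) Hence $c_e(\lambda)\ge w$.
\end{proof}

\subsection{Complexity and Koszul duality}
The next lemma expresses $c_e(\lambda)$ in terms of $B$. We also need it for tensor products of Schur algebras, so we state it more generally.

\begin{Lemma}\label{L:Tor}
Let $A$ be a basic finite dimensional Koszul algebra of finite global dimension and let $B=\Ext_A^*(A_0,A_0)$. Let $\eps\in A_0$ be an idempotent and set $\eta=1-\eps$. Suppose that $M$ has a linear projective resolution and let $M^!=\Ext_A^*(M,A_0)$. Then $c(\eps M)=c(b)$, where
$$b_k=\dim\Tor_k^{\eta B\eta}(B\eta,\eta M^!).$$
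\end{Lemma}

\begin{proof}
Koszul duality~\cite{BGS} is a contravariant equivalence between the bounded derived categories of graded $A$-modules and graded $B$-modules. It sends $L(\mu)$ to $B1_\mu$ and $M$ to $M^!$. The bounded derived category of graded $\eps A\eps$-modules is the quotient of the first category by the thick subcategory generated by the simple modules killed by $\eps$; see~\cite{Miyachi}. On the other side this is the quotient by the thick subcategory generated by the shifts of $B\eta$. By Neeman's localisation theorem~\cite{Neeman}, the morphisms into $M^!$ in this quotient are the morphisms into
$$Y=\operatorname{cone}\big(B\eta\otimes^{\mathbf L}_{\eta B\eta}\eta M^!\longrightarrow M^!\big).$$
Consequently, $\Ext^i_{\eps A\eps}(\eps M,\eps A_0\langle j\rangle)\cong H^{i-j}(Y)_j$.

Now $H^{-k-1}(Y)$ is the $k$th Tor group if $k\ge1$, and the rest of the cohomology of $Y$ is finite dimensional. So, up to finitely many terms, the Ext groups and the Tor groups have the same generating series with respect to the internal degree $j$. Both $\eps A\eps$ and $\eta B\eta$ are finite dimensional and non-negatively graded, with semisimple degree zero part. Hence there is a constant $h$ such that $\Ext^i$ lies in degrees $i\le j\le h(i+1)$ and $\Tor_k$ lies in degrees $k\le j\le h(k+1)$. Grading by $i$, $j$ or $k$ therefore gives the same value of $c$.
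\end{proof}

\subsection{The splitting theorem}

\begin{Theorem}\label{T:split}
Suppose that the set of runners is the disjoint union of $J$ and $K$, where $|J|,|K|\ge2$. Then $c_e(\lambda)\ge c_{|J|}(\lambda_J)+c_{|K|}(\lambda_K)$.
\end{Theorem}

The map $\nu\mapsto(\nu_J,\nu_K)$ identifies $\Parts_w$ with the pairs of partitions of total weight $w$ which have cores $\rho_J$ and $\rho_K$. Let
$$A'=\prod_{u+v=w}A_{J,u}\otimes A_{K,v},$$
where $A_{J,u}$ is the algebra $A$ for $|J|$ runners, core $\rho_J$ and weight $u$, and similarly for~$K$. The simple $A'$-modules are again indexed by $\Parts_w$. Define $B'$ and $n'_{\lambda\nu}(t)$ for $A'$ in the same way as for $A$. Let $\eta'$ be the sum of the $1_\nu$ such that at least one of $\nu_J$ and $\nu_K$ is not restricted. If $\nu_J\trianglelefteq\mu_J$ and $\nu_K\trianglelefteq\mu_K$ then $\nu\trianglelefteq\mu$, because dominance of sets of bead positions is preserved by unions. So the reverse dominance order on $\Parts_w$ is a quasi-hereditary order for $B'$ as well as for $B$.

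We deform $B$ to an algebra which is Morita equivalent to $B'$. Let $S=\C^\times$ act on $\Gr$ by scaling the coordinates which belong to the runners in $J$. The fixed locus $\Gr'$ is the affine Grassmannian of the centraliser $GL_{N_J}\times GL_{N_K}$ of $S$. Its Iwahori orbits are the sets $X_x\cap\Gr'$, and we write $\IC'_x$ for their intersection cohomology complexes. Write $H^*_S(\mathrm{pt})=\C[z]$, and set $R=\C[z]_{(z)}$ and $\mathbb K=\C(z)$. Define
$$\widetilde E=\Hom^*_S(\mathcal L,\mathcal L)\otimes_{\C[z]}R\quad\text{and}\quad\widetilde B=\widetilde E/\widetilde Ef\widetilde E.$$
By parity vanishing $\widetilde E/z\widetilde E=E$, so $\widetilde B/z\widetilde B=B$.

\begin{Lemma}\label{L:generic}
There is a Morita equivalence between $\widetilde B\otimes_R\mathbb K$ and $B'\otimes\mathbb K$ which sends the projective module generated by $1_\mu$ to $\bigoplus_\nu(B'1_\nu\otimes\mathbb K)^{\oplus m_{\nu\mu}}$, for some integers $m_{\nu\mu}\ge0$. These integers satisfy
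\begin{equation}\label{E:nm}
n_{\lambda\mu}(1)=\sum_\nu n'_{\lambda\nu}(1)m_{\nu\mu}.
\end{equation}
In particular, $m_{\mu\mu}=1$, and $m_{\nu\mu}\ne0$ only if $\nu\trianglelefteq\mu$.
\end{Lemma}

\begin{proof}
Let $\iota\colon\Gr'\to\Gr$ be the inclusion and let $\Lambda$ be hyperbolic localisation, applied to $S$-equivariant complexes. By \cite{Braden}, $\Lambda\IC_x$ is a direct sum of shifts of the complexes $\IC'_y$. Let $m_{yx}$ be the total multiplicity of $\IC'_y$. Then $m_{xx}=1$, since $X_x$ is open in the support of $\IC_x$. Suppose that $x$ is not admissible. Then $\IC_x$ is equivariant for an $SL_2$ acting on two adjacent coordinates of one runner. This subgroup commutes with $S$, so each summand $\IC'_y$ is equivariant for it, and $y$ is not admissible.

For an equivariant complex $\mathcal G$ there are natural maps $\iota^!\mathcal G\to\Lambda\mathcal G\to\iota^*\mathcal G$. Their cones are killed by a power of $z$, because their costalks and stalks, respectively, are computed on $S$-varieties without fixed points. So, after inverting $z$, the composite
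$$\Hom_S^*(\iota^*\mathcal L,\iota^!\mathcal L)\longrightarrow\Hom^*_S(\mathcal L,\mathcal L)\xrightarrow{\ \Lambda\ }\Hom_S^*(\Lambda\mathcal L,\Lambda\mathcal L)$$
is an isomorphism. The first map also becomes an isomorphism, by the localisation theorem~\cite{GKM}. As $S$ acts trivially on $\Gr'$, we obtain an isomorphism of algebras
$$\widetilde E\otimes_R\mathbb K\cong\Hom^*(\Lambda\mathcal L,\Lambda\mathcal L)\otimes\mathbb K.$$
By the first paragraph, every $\IC'_y$ with $y\in\mathscr X$ occurs in $\Lambda\mathcal L$, and those which occur in the image of $f$ are exactly those which are not admissible. Theorem~\ref{T:geometry}, applied to the two factors of $\Gr'$, now gives the Morita equivalence, with $m_{\nu\mu}=m_{x(\nu)x(\mu)}$.

The equivariant stalks of $\IC_x$ and $\Lambda\IC_x$ at a torus fixed point are free over $\C[z]$, and they become isomorphic when $z$ is inverted. Hence the ordinary stalks have the same dimension. Taking the alternating sum over $W$, as in Theorem~\ref{T:geometry}, gives \eqref{E:nm}. Here a summand $\IC'_y$ which is not admissible contributes zero because its stalks are invariant under a reflection in $W$. The last claim follows since both $(n_{\lambda\mu}(1))$ and $(n'_{\lambda\nu}(1))$ are unitriangular.
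\end{proof}

\begin{Lemma}\label{L:eta}
Under this equivalence the ideal generated by $\eta$ corresponds to the ideal generated by $\eta'$.
\end{Lemma}

\begin{proof}
We must show that $1_\nu$ occurs in $\eta'$ if and only if $m_{\nu\mu}>0$ for some $\mu$ which is not restricted. We may assume that $w>0$. Specialise the Fock space at $t=-1$ and let $g_\mu=\sum_\lambda n_{\lambda\mu}(1)\lambda$. Then $\mathsf B_{-1}$ becomes the operator $U$ which sums over all moves, each with coefficient $1$. If we identify $\lambda$ with $\lambda_J\otimes\lambda_K$ then $U=U\otimes1+1\otimes U$, and \eqref{E:nm} says that $g_\mu=\sum_\nu m_{\nu\mu}\,g_{\nu_J}\otimes g_{\nu_K}$.

Consider $v=\sum_{\kappa\in\Parts_{w-1}}Ug_\kappa$. By Theorem~\ref{T:Fock}(c) and the Pieri rule, $v$ is a linear combination, with positive coefficients, of exactly those $g_\mu$ with $\mu$ not restricted. So $g_{\nu_J}\otimes g_{\nu_K}$ occurs in $v$ if and only if $m_{\nu\mu}>0$ for such a $\mu$. On the other hand, by Lemma~\ref{L:generic} in weight $w-1$, the vector $\sum_\kappa g_\kappa$ is a combination of all of the $g_{\kappa_J}\otimes g_{\kappa_K}$, with positive coefficients. Applying $U\otimes1+1\otimes U$ shows that $g_{\nu_J}\otimes g_{\nu_K}$ occurs in $v$ if and only if $\nu_J$ or $\nu_K$ is not restricted.
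\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:split}]
Refine dominance to a total order $<$ and set
$$\widetilde\Delta=\widetilde B1_\lambda\Big/\sum_{\mu<\lambda}\widetilde B1_\mu\widetilde B1_\lambda.$$
Then $\widetilde\Delta/z\widetilde\Delta=\Delta^!(\lambda)$. As $(m_{\nu\mu})$ is unitriangular, $\widetilde\Delta\otimes\mathbb K$ is the standard $\widetilde B\otimes\mathbb K$-module indexed by $\lambda$. By \eqref{E:nm} these two modules have the same dimension, so $\widetilde\Delta$ is $R$-free. This holds for every $\lambda\in\Parts_w$. The dimension of each of the algebras $B$ and $\widetilde B\otimes\mathbb K$ is the sum of the squares of the dimensions of its standard modules, so $\widetilde B$ is also $R$-free.

The bar complex of $\widetilde B\eta$ and $\eta\widetilde\Delta$ over $\eta\widetilde B\eta$ is therefore a complex of free $R$-modules of finite rank. In each degree its homology at $z=0$ has dimension at least that of its homology over $\mathbb K$. By Lemma~\ref{L:Tor}, the homology at $z=0$ has growth $c_e(\lambda)$. By Lemmas~\ref{L:generic} and~\ref{L:eta}, the homology over $\mathbb K$ corresponds under the Morita equivalence to the Tor groups formed from $B'$, $\eta'$ and $(\Delta(\lambda_J)\otimes\Delta(\lambda_K))^!$. By Lemma~\ref{L:Tor} for $A'$, these have growth $c\big(\eps\Delta(\lambda_J)\otimes\eps\Delta(\lambda_K)\big)$. Now apply \eqref{E:Kunneth}.
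\end{proof}

Fix $\lambda$. A set $J$ of at least two runners is \textbf{full} if $c_{|J|}(\lambda_J)$ is at least the weight of~$\lambda_J$. Combining Lemma~\ref{L:modp} and Theorem~\ref{T:split} gives the following.

\begin{Corollary}\label{C:full}
A disjoint union of full sets is full. If $e=p$ is prime and the runners can be partitioned into full sets then $S^\lambda$ has complexity $w$ in characteristic~$p$.
\end{Corollary}

\begin{Example}
Let $p=5$ and $\lambda=(10^2,5^3)$. With five beads the components are $(1),(1),(1),(2),(2)$, so $w=7$. Take $J=\{0,4\}$ and $K=\{1,2,3\}$. Then $\lambda_J=(4,2)$ and $\lambda_K=(6,3,3)$. Their polynomials are $2+q$ and $(1+q)(3+2q+q^2)$, which are non-zero at primitive square and cube roots of unity, respectively. So $J$ and $K$ are full by Proposition~\ref{P:ribbon}, and $S^\lambda$ has complexity~$7$.
\end{Example}

\section{Full sets of runners}\label{S:full}
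We now find enough full sets to prove the Main Theorem. Until \S\ref{S:proof} the set under consideration is the whole abacus, which has $e$ runners.

A runner is \textbf{empty}, \textbf{single}, a \textbf{domino} or \textbf{large} if its component has $0$, $1$, $2$ or at least $3$ nodes, respectively. It is \textbf{big} if it is a domino or large. A single runner has one move, from $y-e$ to $y$ say, and we order the single runners by $y$. Two of them are \textbf{close} if $|y-y'|<e$, and \textbf{distant} otherwise. A \textbf{cluster} is a set of pairwise close single runners. These notions are not affected by deleting other runners.

Let $a_{jk}(T)$ be the number of moves on runner $j$ which pass a bead on runner $k$. Then $a_{jk}(T)-a_{kj}(T)$ is the net change in the number of pairs consisting of a bead on runner $j$ and an earlier bead on runner $k$, so it does not depend on $T$. Hence
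\begin{equation}\label{E:pairs}
F_\lambda(q)\doteq\sum_T\prod_{(j,k)}q^{a_{jk}(T)},
\end{equation}
where each pair of runners appears once, in whichever order we choose. Two distant single runners contribute a constant. If they are close and $y<y'$ then the move to $y'$ contributes $q$ exactly when it is made after the move to $y$.

\subsection{Occupation times}
We can choose a uniformly random ribbon tableau by giving the nodes of the quotient independent uniform times in $[0,1]$, conditioned to increase along rows and columns. Fix a runner, with component $\alpha$, and a position $x$ on it. Let $\tau$ be the total time for which $x$ is occupied. For $m\ge0$ define
$$P(q)=\sum_{k=0}^mP_kq^k=\mathbb E\big[(1-\tau+q\tau)^m\big].$$

\begin{Lemma}\label{L:tau}
The sequence $P_0,\dots,P_m$ is unimodal. If $|\alpha|\ge2$ then the variance of $\tau$ is less than $1/12$, and if also $m\ge2$ then the sequence is not constant.
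\end{Lemma}

\begin{proof}
If no move involves $x$ then $\tau$ is identically $0$ or $1$ and the lemma is clear. Otherwise $\tau$ is, up to a constant, the sum of the times at which a bead leaves $x$ minus the sum of the times at which one arrives. This is an affine function on the order polytope of $\alpha$. By the Brunn-Minkowski inequality it has a log-concave density $\phi$ on $[0,1]$.

We claim that $\phi$ is constant only if $|\alpha|=1$. The times cut $[0,1]$ into $|\alpha|+1$ intervals. Given the order of the moves, $x$ is occupied during a fixed number $k$ of them, where $1\le k\le|\alpha|$, and the conditional density is proportional to $\tau^{k-1}(1-\tau)^{|\alpha|-k}$. So $\phi$ is a polynomial, and if it is constant then both $k=1$ and $k=|\alpha|$ occur. Suppose that $x$ starts empty and that $k=|\alpha|$ occurs. Then the only move involving $x$ is that of the node $(1,1)$, which always comes first, so $k=|\alpha|$ for every order. Similarly, if $x$ starts occupied and $k=1$ occurs then $k=1$ for every order. This proves the claim.

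If $\phi$ is constant then so is $(P_k)$. Suppose that $\phi$ is not constant. We show that $P_j>\min(P_i,P_k)$ whenever $i<j<k$. Let $\beta_j=\binom mj\tau^j(1-\tau)^{m-j}$, so that $P_j=\int\phi\beta_j$ and $\int\beta_j=1/(m+1)$. Set $h=(m+1)P_j$. The set where $\phi>h$ is a non-empty interval. The ratios $\beta_i/\beta_j$ and $\beta_k/\beta_j$ are multiples of a negative and a positive power of $\tau/(1-\tau)$. So there are $\theta,\theta'\ge0$ such that $g=\beta_j-\theta\beta_i-\theta'\beta_k$ is positive inside this interval and negative outside it. Then
$$0<\int(\phi-h)g=\theta(P_j-P_i)+\theta'(P_j-P_k),$$
as required.

Finally, let $\psi$ be the density proportional to $\exp(s\tau)$ which has the same mean as~$\phi$. As $\log(\phi/\psi)$ is concave, the set where $\phi\ge\psi$ is an interval $[u,v]$. Integrating $(\phi-\psi)(\tau-u)(\tau-v)\le0$ shows that the variance of $\phi$ is at most that of $\psi$, with equality only if $\phi=\psi$. The variance of $\psi$ is $1/12$ if $s=0$, and otherwise it is $s^{-2}-(2\sinh(s/2))^{-2}<1/12$.
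\end{proof}

\subsection{Clusters}
Suppose that the abacus consists of a runner with component $\alpha$, a cluster of $m\ge0$ other runners, and possibly some empty runners. There is a position $x$ on the first runner such that the first $a$ members of the cluster pass $x$ and the rest pass $x+e$. The cluster is \textbf{aligned} with this runner if $a=0$ or $a=m$. Let $P$ and $P'$ be the polynomials for the positions $x$ and $x+e$. Write $[k]=1+q+\dots+q^{k-1}$, and note that $[m]!$ is non-zero at $\zeta$ because $m<e$.

\begin{Lemma}\label{L:cluster}
If $a=m$ then $F_\lambda\doteq[m]!\,P$. In general,
$$(q^m-1)F_\lambda\doteq[m]!\,\big((q^a-1)P+(q^m-q^a)P'\big).$$
Moreover, either $P=P'$ or $P-P'=(q-1)Q$, where $Q=\sum_{k=0}^{m-1}Q_kq^k$ and every $Q_k$ is positive.
\end{Lemma}

\begin{proof}
Let $F^{(a)}$ be the sum in \eqref{E:pairs}, where we count the beads passed by the moves of the cluster, and use the later runner for each pair inside the cluster. Suppose first that $a=m$. Given the times of the nodes of $\alpha$, each move of the cluster passes a bead at $x$ with probability $\tau$, independently. The order of these $m$ moves is independent of their set of times and it contributes $[m]!/m!$. So $F^{(m)}=C[m]!P$, where $C$ is the number of ribbon tableaux divided by $m!$. Similarly, $F^{(0)}=C[m]!P'$.

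Now let $m\ge1$ and consider operators on the span of the partitions, displayed on the first runner. Let $U$ be the sum over all moves, let $D$ move a bead from $x+e$ back to $x$, and let $n$ and $n'$ be the numbers of beads at $x$ and $x+e$. Then $DU-UD=n-n'$, $D^2=0$ and $D\emptyset=0$. Adjoin variables $X$ and $Y$ which commute with these operators and satisfy $YX=qXY$, and set
$$\Omega=U+q^nX+q^{n'}Y,\qquad\Omega'=U+q^n(X+Y),\qquad G=1+(q-1)DY.$$
Then $F^{(a)}$ is $[a]!\,[m-a]!$ times the coefficient of $X^aY^{m-a}\alpha$ in $\Omega^{|\alpha|+m}\emptyset$.

We have $\Omega-\Omega'=(q-1)(n'-n)Y$. As $D$ changes $(n,n')$ from $(0,1)$ to $(1,0)$, we also have
$$DY(q^nX+q^{n'}Y)=q(X+Y)YD=q^n(X+Y)DY.$$
It follows that $G\Omega=\Omega'G$, so $\Omega^k\emptyset=(1-(q-1)DY)(\Omega')^k\emptyset$. Let $C_0(X+Y)^m$ be the coefficient of $\alpha$ in $(\Omega')^{|\alpha|+m}\emptyset$. If $D\alpha^+=\alpha$ for some partition $\alpha^+$, let $C_1(X+Y)^{m-1}$ be the coefficient of $\alpha^+$, and otherwise set $C_1=0$. The $q$-binomial theorem gives
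$$F^{(a)}=[m]!\,C_0-[m-1]!\,(q^m-q^a)C_1.$$
This is an affine function of $q^a$, so the formula follows from the cases $a=0$ and $a=m$. These two cases also give $C(P-P')=(q-1)C_1$. If $\alpha^+$ exists then $x$ is occupied in $\alpha$ and empty in $\alpha^+$. So all of $1,q,\dots,q^{m-1}$ occur in $C_1$, with positive coefficients.
\end{proof}

\begin{Proposition}\label{P:cluster}
In this situation the set of runners is full in each of the following cases.
\begin{enumerate}
\item[(a)] The cluster is aligned and at least one of the $e$ runners is empty.
\item[(b)] The cluster is aligned, $|\alpha|\ge2$ and $m\ge2$.
\item[(c)] $|\alpha|\ge2$ and $e=m+1$ is an odd prime.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Proposition~\ref{P:ribbon} it is enough to show that $F_\lambda(\zeta)\ne0$. In (a) and (b) we may take $a=m$. Set $P_k=0$ for $m<k<e$. By Lemma~\ref{L:tau}, the sequence $P_0,\dots,P_{e-1}$ is unimodal and not constant. It is therefore a positive combination of the indicator functions of nested intervals, at least one of which has fewer than $e$ elements. An interval with $e$ elements contributes $0$ to $P(\zeta)$. A shorter interval with midpoint $u$ contributes a positive multiple of $\exp(2\pi\sqrt{-1}u/e)$. The midpoints of the shorter intervals differ by at most $(e-2)/2$, so their contributions lie in an open half-plane. Hence $P(\zeta)\ne0$.

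For (c) we may assume, by (b) and Lemma~\ref{L:cluster}, that $0<a<m$ and $P\ne P'$. Let $V=P+Q=P'+qQ$. As $\zeta^m=\zeta^{-1}$, Lemma~\ref{L:cluster} shows that $F_\lambda(\zeta)$ is a non-zero multiple of $V(\zeta)-\zeta^{a+1}Q(\zeta)$. Suppose that this is zero. Since $e$ is prime, $V_k-Q_{k-a-1}$ is independent of $k$, where $Q_m=0$ and the subscripts are read modulo~$e$. Therefore
\begin{equation}\label{E:min}
V_k>V_a\qquad\text{for all }k\ne a.
\end{equation}
If $Q_a\ge Q_{a-1}$ then $V_{a-1}>V_a$ gives $P_{a-1}>P_a$. By unimodality, $V_m=P_m\le P_a\le V_a$. If $Q_a<Q_{a-1}$ then $V_{a+1}>V_a$ gives $P'_{a+1}>P'_a$, so $V_0=P'_0\le P'_a\le V_a$. Both conclusions contradict \eqref{E:min}.
\end{proof}

\subsection{Further full sets}

\begin{Proposition}\label{P:small}
The following sets of at least two runners are full:
\begin{enumerate}
\item[(a)] a domino and a single runner;
\item[(b)] a big runner and two single runners;
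\item[(c)] a set of single runners which is not a cluster;
\item[(d)] a set of single and empty runners, at least one of which is empty;
\item[(e)] an empty runner and at most three dominoes.
\end{enumerate}
\end{Proposition}

\begin{proof}
We use Proposition~\ref{P:ribbon} and Corollary~\ref{C:full} throughout.

(a) There are three ribbon tableaux, so $F_\lambda(-1)\ne0$.

(b) If the single runners are close then Proposition~\ref{P:cluster}(c) applies. Otherwise $F_\lambda\doteq\mathbb E[(1-\tau_1+q\tau_1)(1-\tau_2+q\tau_2)]$, for two occupation times $\tau_1$ and $\tau_2$ on the big runner. This vanishes at a primitive cube root of unity only if $\mathbb E\tau_1+\mathbb E\tau_2=1$ and $\mathbb E[\tau_1\tau_2]=1/3$. The covariance of $\tau_1$ and $\tau_2$ would then be at least $1/12$, contrary to Lemma~\ref{L:tau}.

(c) Let the runners be $y_1<\dots<y_e$, so that $y_1$ and $y_e$ are distant. We use induction on $e$. If all pairs are distant then $F_\lambda\doteq1$.

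Next suppose that removing $y_1$ or $y_e$ leaves a cluster, and apply Lemma~\ref{L:cluster} with $\alpha=(1)$ and $m=e-1$. The polynomials for the successive positions on the removed runner are
$$\dots,\ q^m,\ q^m,\ [e]/e,\ [e]/e,\ 1,\ 1,\ \dots,$$
and a member of the cluster passes one of the two middle positions exactly when it is close to the removed runner. At least one member is not. So the polynomials for the positions passed are either all equal to one monomial, or one is a monomial and the other vanishes at $\zeta$. In both cases $F_\lambda(\zeta)\ne0$.

In the remaining case $e\ge4$, and $\{y_1,y_{e-1}\}$ and $\{y_2,y_e\}$ are both distant pairs. The first pair and its complement are full by induction.

(d) Remove distant pairs for as long as this is possible and more than two single runners remain. The single runners which are left form a cluster or a distant pair. Apply Proposition~\ref{P:cluster}(a), with $\alpha=\emptyset$ or $\alpha=(1)$ respectively.

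(e) One domino is covered by Proposition~\ref{P:cluster}(a). Call two dominoes parallel if they have the same component and their first moves end less than $e$ positions apart. For two dominoes, listing the six ribbon tableaux shows that, up to replacing $q$ by $q^{-1}$, the polynomial $F_\lambda$ is one of
$$6,\qquad 5+q,\qquad 2+3q+q^2,\qquad 3+3q.$$
The third occurs only for parallel dominoes and the fourth only when the components are $(2)$ and $(1^2)$. None of these vanishes at a primitive cube root of unity.

Now take three dominoes. If two of them have polynomial $6$ or $5+q$ then these two form a full set, and so does the third with the empty runner. Otherwise, conjugating $\lambda$ if necessary, two of them are parallel with component $(2)$. The third is either parallel to both, or it has component $(1^2)$ and has polynomial $3+3q$ with both. The second case allows seven relative positions. Counting the $90$ ribbon tableaux using \eqref{E:pairs} gives, again up to replacing $q$ by $q^{-1}$,
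$$[3]!\,(5+6q+3q^2+q^3)\qquad\text{and}\qquad(1+q)(5+14q+17q^2+9q^3),$$
respectively, with the same answer in all seven positions. Neither polynomial vanishes at $q=\sqrt{-1}$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{S:proof}
Suppose that $\lambda\ne(p^p)$ satisfies (i) or (ii). By Corollary~\ref{C:full} it is enough to partition the $p$ runners into full sets. To \textbf{serve} a big runner is to group it with one single runner if it is a domino, and with two if it is large. The resulting set is full by Proposition~\ref{P:small}. It has at most three runners, and its weight is at least $3/2$ times its size.

\medskip\noindent\textit{Case 1. There are $u\ge1$ empty runners.}
Serve big runners for as long as possible, and let $Y$ be the set of runners which remain.

Suppose that $Y$ contains no big runner. Then $Y$ is full by Proposition~\ref{P:small}(d), unless it consists of one empty runner. In that case, if there is a domino, add the empty runner to its set and use Proposition~\ref{P:cluster}(a). If there is no domino then $p=3l+1$, where $l$ is the number of large runners. So $l\ge2$ and there are at least four single runners. Fix a large runner. Some two single runners are distant, or form a cluster aligned with it. These three runners and the empty runner form a full set, by Propositions~\ref{P:cluster}(a) and~\ref{P:small}(c). The other single runners serve the other large runners.

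Now suppose that $Y$ contains $d$ dominoes, $l$ large runners and $s$ single runners, where $d+l>0$. Then $s\le1$, and $s=0$ if $d>0$. If (i) holds then $s+2d+3l\le\frac32|Y|$, so $d+3l\le3u+s$. If (ii) holds then $|Y|\ge3(d+l)+2$, so $u>2(d+l)$. In both cases
$$d+3l\le3u.$$
If $u\ge d+l$, give each big runner an empty runner and add the rest of $Y$ to one of these sets. Then Proposition~\ref{P:cluster}(a) applies. Otherwise $d>0$, so $s=0$, and $u-l<d\le3(u-l)$. Give each large runner an empty runner, and give each of the other empty runners one, two or three dominoes. These sets are full by Propositions~\ref{P:cluster}(a) and~\ref{P:small}(e).

\medskip
From now on no runner is empty. Let $s$, $d$ and $l$ be the total numbers of single runners, dominoes and large runners, and set $k=s-d-2l$. Condition (i) gives $k\ge l$ and condition (ii) gives $k\ge2$. So all of the big runners can be served, with $k$ single runners to spare.

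\medskip\noindent\textit{Case 2. The single runners do not form a cluster.}
If $k=0$ we are done. If $k\ge2$, choose the spare runners to include a distant pair and use Proposition~\ref{P:small}(c). If $k=1$ then $l\le1$ and $p=2d+3l+1$, which forces $d\ge1$. Add the spare runner to the set of a domino and use Proposition~\ref{P:small}(b).

\medskip\noindent\textit{Case 3. The single runners form a cluster.}
If there were no big runner then the $p$ moves would end in consecutive positions, giving $\lambda=(p^p)$. If there is exactly one then Proposition~\ref{P:cluster}(c) applies.

Otherwise serve all but two of the big runners. This leaves a cluster of $m$ single runners, which is enough to serve the last two. If $m\le4$, share the cluster between them using Proposition~\ref{P:small}(a) and~(b). Suppose that $m>4$. Let $a_1\le a_2$ be the values of $a$ for the two big runners, numbered accordingly, and set
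$$h=\min\big(\max(a_1,2),\,m-2\big).$$
Give the first $h$ members of the cluster to the second runner and the other $m-h$ to the first. Each receives at least two. Either $h=2$ or $h\le a_2$, and either $m-h=2$ or $h\ge a_1$. So each of the two runners receives exactly two single runners or an aligned cluster. Both sets are therefore full, by Proposition~\ref{P:small}(b) or Proposition~\ref{P:cluster}(b). This completes the proof.\qed

\end{document}
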